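\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Pem}{\Phi^{\mathrm{em}}}
\newcommand{\Parc}{\Phi^{\mathrm{arc}}}
\newcommand{\sn}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
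\title{Geometric roots of non-simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simple curve singularity, Cho, Jeong and Kim identified three sets of homology classes: the roots of the Seifert form, the members of distinguished bases, and the variations of arcs that miss their monodromy image. We prove that the first two sets still agree for every irreducible curve singularity of multiplicity at least $27$, and for all but finitely many $x^p+y^q$ with $p,q$ coprime. More generally, we determine all members of distinguished bases of every isolated hypersurface singularity of multiplicity at least $27$. The resulting description fails for all unimodal singularities. We also show that the arc classes of any curve singularity lie in finitely many affine hyperplanes, and that the three sets agree only for $ADE$ singularities.
\end{abstract}

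\maketitle
\tableofcontents

\section{Introduction}
\subsection{Roots, arcs and distinguished bases}
The vanishing cycles of a simple surface singularity form a root system, and each of them belongs to a distinguished basis by a theorem of Gusein-Zade \cite{GZ80}. Cho--Jeong--Kim \cite{CJK} found the same root systems in the Milnor fibers of simple curve singularities, where roots can be drawn as arcs. They asked how geometric roots should be defined outside of $ADE$ \cite[Remark 1.15]{CJK}. In this paper we compare their descriptions of roots for non-simple singularities.

Let $f:(\C^n,0)\to(\C,0)$, $n\ge2$, have an isolated critical point. Let $M$ be its Milnor fiber, $\rho$ its geometric monodromy, and $H=H_{n-1}(M;\Z)\cong\Z^\mu$. We write $\chi$ for the Seifert form, with the sign and the order of arguments chosen so that its matrix in every distinguished basis is upper triangular with diagonal entries $1$. Put
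$$(a,b)=\chi(a,b)+\chi(b,a),\qquad \{a,b\}=\chi(a,b)-\chi(b,a).$$
Up to sign, one of these is the intersection form of $f$ and the other is that of $f+z^2$. We use the isomorphism $\var:H_{n-1}(M,\partial M;\Z)\to H$ to state everything in $H$. See \cite{AGV}, \cite{Eb19} for this background.

\begin{defn}
We consider the following subsets of $H$.
\begin{itemize}
\item[(i)] $\Phi=\{\alpha\mid(\alpha,\alpha)=2\}$ is the set of roots.
\item[(ii)] $\Phi^\circ$ is the set of roots $\alpha$ with $\{\alpha,H\}=\Z$.
\item[(iii)] $\Pem$ is the set of members of distinguished bases.
\item[(iv)] For $n=2$, $\Parc$ is the set of roots $\var[L]$, where $L$ is a properly embedded arc which can be isotoped off $\rho(L)$. Endpoints may move along $\partial M$.
\end{itemize}
\end{defn}

Elements of $\Pem$ vanish along embedded paths, and are called \emph{em vanishing cycles} in \cite{CJK}. If $\mu\ge2$, then $\Pem\subset\Phi^\circ$ (Lemma \ref{lem:nec}). For an irreducible curve singularity the intersection form is unimodular, so $\Phi^\circ=\Phi$.

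\begin{thm}[{\cite[Theorem 1.8]{CJK}}]\label{thm:CJK}
For a simple curve singularity, $\Phi=\Pem=\Parc$.
\end{thm}

\subsection{Known results beyond $ADE$}
Vanishing cycles along arbitrary paths are well understood. For odd $n$ and $\mu\ge2$, Ebeling \cite{Eb84} showed that they are the roots $\alpha$ with $(\alpha,H)=\Z$, provided that $f$ is not hyperbolic. For curve singularities of genus at least $5$ and not of type $A$ or $D$, Portilla Cuadrado--Salter \cite{PS} determined their isotopy classes, and Bae--Cho--Choa--Jeong--Portilla Cuadrado \cite{BCCJP} determined the arcs whose variation is a vanishing cycle. These results do not say when the vanishing path can be embedded.

Distinguished bases have been described for simple elliptic and hyperbolic singularities; see \cite{HR}, \cite{BWY} and the references there. For every singularity with indefinite form, Ebeling \cite{Eb16} produced distinguished bases containing two members with any prescribed product. We know of no earlier description of $\Pem$ for a singularity of higher modality. As for arcs, Misev \cite{Mi} showed that the fiber surface of a torus link has only finitely many cutting arcs preserving fiberedness exactly in the $ADE$ cases.

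\subsection{Main result 1: Roots are members of distinguished bases}
Let $\nu(f)$ be the least codimension of a positive definite subspace of $H\otimes\R$. It vanishes exactly for simple singularities. Our main theorem says that the equality $\Phi=\Pem$ returns when $f$ is far from simple.

\begin{thm}\label{thm:main}
Let $f(x,y)$ be a curve singularity satisfying one of the following.
\begin{itemize}
\item[(a)] The multiplicity of $f$ is at least $27$.
\item[(b)] $f=x^p+y^q$ with $p\ge3$ and $q\ge170$.
\item[(c)] $\nu(f)>54432$.
\end{itemize}
Then $\Pem=\Phi^\circ$. If moreover $f$ is irreducible, then $\Pem=\Phi$.
\end{thm}

For these irreducible curves, the em vanishing cycles are therefore closed under their own reflections, and every vanishing cycle of $f+z^2$ belongs to a distinguished basis. Together with Theorem \ref{thm:CJK}, case (b) gives $\Pem=\Phi$ for all but finitely many torus knots.

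The proof starts from a classical device in the study of Hurwitz orbits: two adjacent equal involutions can be conjugated by the group that the other entries generate (compare the Conway--Parker argument in \cite[Appendix]{FV}). A basis has no repeated entries. But it can have two adjacent members whose difference is isotropic and orthogonal to most of the basis, and the device works modulo this difference. We show that a bounded number of such pairs suffices to reach any root in $\Phi^\circ$, however large $\mu$ is.

\subsection{Main result 2: A characterization of simple singularities}
The description of roots by arcs behaves in the opposite way.

\begin{thm}\label{thm:rigid}
Let $f(x,y)$ be a curve singularity.
\begin{enumerate}
\item $\Parc$ is contained in finitely many affine hyperplanes of $H\otimes\R$.
\item If $f$ is neither simple nor simple elliptic, then $\Pem\not\subset\Parc$.
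\item If $f$ is unimodal, then $\Pem\neq\Phi^\circ$.
\item If $f$ is reducible and not simple, then $\Pem\ne\Phi$.
\end{enumerate}
In particular, $\Phi=\Pem=\Parc$ holds if and only if $f$ is simple.
\end{thm}

\subsection{Extension to $n$-variable cases}
\begin{thm}\label{thm:n}
For every $n\ge2$, we have $\Pem=\Phi^\circ$ if the multiplicity of $f$ is at least $27$, and $\Pem\neq\Phi^\circ$ if $f$ is unimodal.
\end{thm}

\begin{remark}
One would like the complete list of singularities with $\Pem=\Phi^\circ$, and we do not obtain it. For curves, the cases left open have modality at least $2$, multiplicity at most $26$ and $\nu(f)\le 54432$. We do not expect our constants to be optimal. All our statements concern homology classes, and not isotopy classes.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:2} introduces twin pairs and the move that we perform on them. In Section \ref{sec:3}, we prove that $\Pem=\Phi^\circ$ whenever some distinguished basis contains a suitable configuration of twin pairs. Section \ref{sec:4} finds this configuration in Milnor lattices. Section \ref{sec:5} gives roots that belong to no distinguished basis, and Section \ref{sec:6} treats arcs.

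\section{Systems of roots and twin pairs}\label{sec:2}
\subsection{Moves}
For a root $e$, let $s_e(v)=v-(v,e)e$. Two sequences of roots are \emph{equivalent} if they are related by sign changes, by moves $(e,e')\mapsto(s_ee',e)$ on adjacent members, and by the inverses of these moves. Distinguished bases form one equivalence class \cite{AGV}.

A \emph{system} is a subsequence of a distinguished basis, and a \emph{segment} is a consecutive subsequence. In a system, $\chi(e,e')=0$ whenever $e$ comes after $e'$. For a set of roots $\cS$, we write $\sn{\cS}$ for its span, $W(\cS)$ for the group generated by its reflections, and $\Delta(\cS)=W(\cS)\cS$. We abbreviate the ideal $(v,\sn\cS)$ to $(v,\cS)$. Two composite moves will be used often.
\begin{itemize}
\item[(M1)] $(\cS,e)\sim(e^*,\cS)$, where $e^*\in W(\cS)e$ is the unique element of $e+\sn\cS$ with $\chi(\cS,e^*)=0$. We say that $e$ \emph{travels} through $\cS$. It can likewise travel to the right.
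\item[(M2)] $(e,\cS)\sim(s_e\cS,e)$.
\end{itemize}
By (M1), any subsequence of a system can be made an initial or a final segment without being changed. So a sequence equivalent to a system is a system. In particular, $s_ee'\in\Pem$ for any two members $e,e'$ of a system.

We call $\cS$ \emph{connected} if it lies in one orbit of $W(\cS)$. Two roots with product $\pm1$ form a connected set. Every distinguished basis is connected, because the discriminant is irreducible \cite[Chapter 3]{AGV}.

\begin{lemma}\label{lem:nec}
If $\mu\ge2$, then $\Pem\subset\Phi^\circ$.
\end{lemma}
\begin{proof}
Let $\alpha$ be a member of a distinguished basis. For each other member $e$ we have $\{\alpha,e\}=\pm(\alpha,e)$. If a prime divided all these numbers, then modulo this prime the span of the other members would be invariant under the reflections in all members. This contradicts connectedness.
\end{proof}

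\subsection{Complete sets}
Let $U$ denote a hyperbolic plane, with an isotropic basis $g,g'$ satisfying $(g,g')=1$.

\begin{lemma}\label{lem:round}
The following statements hold.
\begin{enumerate}
\item Any $k$ linear forms on $U^{k+1}$ vanish on a common hyperbolic plane.
\item Given $U\subset H$ and $v\in H$, there is a root $x\in v+U$ with $(x,g)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $U^2$ with the integral $2\times2$ matrices, with the determinant as quadratic form. By row and column operations, any vector lies in the first summand of some splitting $U\oplus U$. Hence a linear form on $U^{k+1}$ vanishes on a copy of $U^k$, and (1) follows. For (2), let $v'$ be the projection of $v$ to $U^\perp$ and take $x=v'+g'+(1-\frac12(v',v'))g$.
\end{proof}

We say that $x$ is obtained by \emph{rounding} $v$ in $U$.

Let $A_k=(e_1,\dots,e_k)$ denote the chain, whose only nonzero off-diagonal values are $\chi(e_i,e_{i+1})=-1$. A tensor product of systems carries the product form $\chi$ and the lexicographic order. By \cite{Ga73}, $A_{q-1}\otimes A_{p-1}$ is a distinguished basis of $x^p+y^q$. The basis $A_6\otimes A_2$ of the singularity $E_{12}$ spans $E_8\oplus U^2$, and every root of this lattice belongs to $\Delta(A_6\otimes A_2)$ \cite{Eb84}.

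\begin{defn}
A linearly independent set of roots $\cS$ is complete if it is connected and $\Delta(\cS)$ contains twelve roots with the Gram matrix of $A_6\otimes A_2$.
\end{defn}

Completeness depends only on the Gram matrix, and is preserved by equivalence. The next lemma is a version of Ebeling's theory of complete vanishing lattices \cite{Eb84}. We include a proof, since we need it for roots outside $\sn\cS$.

\begin{lemma}\label{lem:complete}
Let $\cS$ be complete and $N=\sn\cS$. The unions below are assumed linearly independent.
\begin{enumerate}
\item Two roots $x,y\in H$ with $x-y\in N$ and $(x,N)=(y,N)=\Z$ lie in one $W(\cS)$-orbit.
\item If $e$ is a root with $(e,N)=\Z$, then $\cS\cup\{e\}$ is complete.
\item If $\cS'$ is complete and $(v,\cS')=\Z$ for some $v\in N$, then $\cS\cup\cS'$ is complete.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N_0=E_8\oplus U_1\oplus U_2$ be the span of the twelve roots, and let $g,g'$ be the basis of $U_1$. For $v\perp U_1$, the Eichler transvection
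$$E(g,v)x=x+(x,g)v-(x,v)g-\tfrac12(v,v)(x,g)g$$
is additive in $v$, and equals $s_vs_{v+g}$ if $v$ is a root. For $N_0\subset N'\subset N$, let $G(N')$ be generated by all $E(g,v)$ and $E(g',v)$ with $v\in N'\cap U_1^\perp$.

Statement (1) holds with $N',G(N')$ in place of $N,W(\cS)$, by the usual proof of Eichler's criterion \cite[Proposition 3.3]{GHS}. Indeed, the transvections with $v\in U_2$ act on $U_1\oplus U_2$ by row and column operations, so we may assume $x,y\perp U_1$. Choosing $v$ with $(x,v)=-1$ gives $E(g,v)x=x+g$. In the same way $y$ is equivalent to $y+g$. Finally, $E(g',y-x)(x+g)=y+g$.

So we must show $G(N)\subset W(\cS)$. We have $G(N_0)\subset W(\cS)$, since roots generate $E_8\oplus U_2$. Suppose that $G(N')\subset W(\cS)$, and that $e\in\Delta(\cS)$ has $(e,N')=\Z$. Applying $G(N')$, we may assume $e\perp U_1$. Then $e+g$ and $e+g'$ lie in the orbit of $e$, and so $G(N'+\Z e)\subset W(\cS)$.

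This process reaches $N$ if the graph on $\Delta(\cS)$ whose edges are the products $\pm1$ is connected. The twelve roots lie in one component. Their reflections preserve it, so it contains all roots of $N_0$. By Lemma \ref{lem:round}(1), each $s_e$ with $e\in\cS$ fixes a root of $N_0$. Thus $W(\cS)$ preserves this component, which is therefore all of $\Delta(\cS)$. This proves (1).

By (1), $\Delta(\cS)$ contains every root $r\in N$ with $(r,N)=\Z$. For (2), choose $v\in N$ with $(e,v)=1$ and round it in a plane of $N$ orthogonal to $e$. We get $r\in\Delta(\cS)$ with $(e,r)=1$. For (3), the same argument gives $e\in\Delta(\cS')$ with $(e,v)=1$, and then $r\in\Delta(\cS)$ with $(e,r)=1$.
\end{proof}

\subsection{Twin pairs}
\begin{defn}
A twin pair consists of adjacent members $P=(p,p+u)$ of a system with $(p,u)=(u,u)=0$. We call $u$ its direction.
\end{defn}

For a twin pair and any other member $e$ of the system, triangularity of $\chi$ gives
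\begin{equation}\label{eq:twin}
\begin{aligned}
&\chi(p,u)=\chi(p+u,u)=1, && \chi(e,u)=0\ \text{ if $e$ is after $P$ or $e\perp u$},\\
&\chi(u,p)=\chi(u,p+u)=-1, && \chi(u,e)=0\ \text{ if $e$ is before $P$ or $e\perp u$}.
\end{aligned}
\end{equation}

\begin{lemma}[Twin move]\label{lem:twin}
Consider a segment made of a twin pair $P=(p,p+u)$ and a complete set $\cS\perp u$ with $(p,\cS)=\Z$. Let $x\in p+\sn\cS+\Z u$ be a root with $(x,\cS)=\Z$. An equivalent segment is obtained by deleting $P$, inserting $(x,x+u)$ or $(x-u,x)$ at any prescribed place, and replacing each $e\in\cS$ by
\begin{equation}\label{eq:tilde}
\tilde e=\begin{cases}e-\chi(x,e)u&\text{if $e$ is before the new pair},\\ e+\chi(e,x)u&\text{if $e$ is after the new pair}.\end{cases}
\end{equation}
The map $e\mapsto\tilde e$ preserves the Gram matrix of $\cS$.
\end{lemma}
\begin{proof}
The pair can cross a neighbor $e$ in two ways. If the pair travels through $e$, it becomes $(s_ep,s_ep+u)$. If $e$ travels through the pair, it becomes $e\pm(e,p)u$. Using the second way, we can bring the pair to any place. Crossing $e$ in the first way and returning in the second replaces $p$ by $s_ep$. Throughout, members of $\cS$ keep their order and change only by multiples of $u$.

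By Lemma \ref{lem:complete}(1), we can thus make $p\equiv x$ modulo $\Z u$. The equivalence $(p,p+u)\sim(p-u,p)$ then gives the required pair. Formula \eqref{eq:tilde} follows from $\chi(x,\tilde e)=0$ or $\chi(\tilde e,x)=0$, respectively.
\end{proof}

We refer to this as \emph{moving $P$ to $x$}.

\section{A criterion for $\Pem=\Phi^\circ$}\label{sec:3}
\begin{defn}\label{def:conf}
A configuration of type $(a,b)$ is a distinguished basis divided into segments $(\cJ,\cM,\cK)$ with the following properties.
\begin{itemize}
\item[(C1)] $\cM$ consists, in some order, of $a$ twin pairs $P_i=(p_i,p_i+u_i)$ called left pairs, $b$ twin pairs $Q_i=(q_i,q_i+w_i)$ called right pairs, and a complete set $\cC$ whose span contains $U^4$. Moreover $(p_i,\cC)=(q_i,\cC)=\Z$.
\item[(C2)] $\cJ$ and $\cK$ are complete.
\item[(C3)] The $u_i$ are orthogonal to $\cM\cup\cK$, and pairing with them maps $\sn\cJ$ onto $\Z^a$. The $w_i$ are orthogonal to $\cJ\cup\cM$, and pairing with them maps $\sn\cK$ onto $\Z^b$.
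\end{itemize}
\end{defn}

\begin{thm}\label{thm:crit}
If $f$ has a configuration of type $(13,13)$, then $\Pem=\Phi^\circ$.
\end{thm}

Fix $\alpha\in\Phi^\circ$ and put
$$\ell(v)=\big(\chi(v,\alpha),\chi(\alpha,v)\big).$$
Since $\ell(\alpha)=(1,1)$ and $\{\alpha,H\}=\Z$, the map $\ell:H\to\Z^2$ is onto. We will first make $\ell$ surjective on $\sn\cC$. Next we produce a twin pair whose two coefficients in $\alpha$ add up to $1$. Two more twin moves will then exhibit $\alpha$ as a sum of two members of one distinguished basis.

Unless we say otherwise, objects keep their names after a move, and rounding takes place in a plane of $\sn\cC\cap\ker\ell$. Reversing the order of a basis transposes $\chi$ and exchanges left and right, so every operation has a mirror image.

By Lemma \ref{lem:complete}(2), $\cM\setminus P$ is complete for each pair $P$. If $P$ is a left pair and $b\ge1$, then $(\cM\setminus P)\cup\cK$ is complete by Lemma \ref{lem:complete}(3) with $v=w_1$. So a left pair can be moved within $\cM$ or within $(\cM,\cK)$. The surjectivity in (C3) amounts to surjectivity on $H$. It therefore persists when the directions on one side are replaced by part of a basis of their span.

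\subsection{Making $\ell$ surjective on $\sn\cC$}
Let $i\ne j$ and $t\in\Z$. Round $p_i+tp_j$, and move $P_i$ to the result within $\cM$, without changing its place. We call this a \emph{row operation}. By \eqref{eq:twin} and \eqref{eq:tilde}, its effect is
\begin{equation}\label{eq:row}
u_j\mapsto u_j-tu_i,\qquad \ell(p_i)\mapsto\ell(p_i)+t\ell(p_j).
\end{equation}
The other directions are fixed, and members outside $P_i$ change by multiples of $u_i$. The result is a configuration. We may also \emph{retire} a pair, which means counting its members as part of $\cC$.

Call a configuration \emph{null} if $\ell$ vanishes on all members of its pairs.

\begin{lemma}\label{lem:null}
There is a null configuration of type $(5,5)$ with $\ell(\sn\cC)=\Z^2$.
\end{lemma}
\begin{proof}
By the Euclidean algorithm and the first formula in \eqref{eq:row}, we can make $\ell$ vanish on all but two directions on each side. Retire those pairs. From now on, a twin move does not alter the value of $\ell$ on any member outside the moved pair. Use the second formula in \eqref{eq:row} in the same way, and retire two more pairs on each side. We obtain a null configuration of type $(9,9)$, so
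$$\ell(\sn\cJ)+\ell(\sn\cC)+\ell(\sn\cK)=\Z^2.$$

Let $k\in\sn\cK$. After row operations and the retirement of one right pair, all right directions are orthogonal to $k$. Take a left pair $(p,p+u)$, round $p+k$ to a root $x$, and move the pair to $x$, placing it between $\cM$ and $\cK$. The other directions are unchanged by \eqref{eq:twin}, and they are orthogonal to $x$ and $x+u$. Hence we may add these two roots to $\cC$.

The new configuration is null and has one pair fewer on each side. The groups $\ell(\sn\cJ)$ and $\ell(\sn\cK)$ are unchanged, while $\ell(\sn\cC)$ has gained $\ell(x)=\ell(k)$. Do this for two vectors whose images generate $\ell(\sn\cK)$, and then do the mirror image twice for $\cJ$.
\end{proof}

\subsection{A twin pair with coefficient one}
\begin{prop}\label{prop:prep}
There is a distinguished basis $(\cJ^+,z,\cN,\cK^+)$ with the following properties.
\begin{itemize}
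\item[(a)] $\cN$ consists of a complete set $\cC$, twin pairs $P_1,P_2,P_3,Q_1,Q_2$, and two roots $r,r'$ at its right end. We have $\sn\cC\supset U^4$, $\ell(\sn\cC)=\Z^2$, and $(e,\cC)=\Z$ for all $e\in\cN$.
\item[(b)] $u_1,u_2,u_3$ are orthogonal to $z$, $\cN$ and $\cK^+$, and $\chi(u_1,\alpha)=-1$.
\item[(c)] $w_1\perp\cJ^+\cup\cN$, $\ell(w_1)=0$ and $(z,w_1)=1$. Also $w_2\perp\cN\setminus\{r,r'\}$ and $(r,w_2)=1$.
\item[(d)] $\cJ^+$ consists of a complete set $\cJ$ with $(u_3,\cJ)=\Z$ and two roots having product $-1$ with $u_2$. The segment $\cK^+$ consists of a complete set $\cK$ with $(w_1,\cK)=\Z$ and one root having product $1$ with $w_1$.
\end{itemize}
\end{prop}
\begin{proof}
Start from Lemma \ref{lem:null} and retire $Q_4,Q_5$. Choose $j\in\sn\cJ$ whose products with $u_1,\dots,u_5$ are $1,1,0,0,0$. Choose $c\in\sn\cC$ with $\chi(q_3+j+c,\alpha)=1$, and round $q_3+j+c$ to a root $y$. Move $Q_3$ to $y$ within $(\cJ,\cM)$, placing it just after $\cJ$. No direction changes. Let $\cM'$ be the rest of $\cM$. By (M2) and (M1),
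$$(\cJ,\,y-w_3,\,y,\,\cM',\,\cK)\sim(\cJ,\,y-w_3,\,s_y\cM',\,s_y\cK,\,y)\sim(\cJ,\,y-w_3,\,y^*,\,s_y\cM',\,s_y\cK).$$
Put $\cJ^+=(\cJ,y-w_3,y^*)$.

The reflection $s_y$ replaces $u_1,u_2$ by $u_1-y,u_2-y$ and fixes the other directions. We have $\chi(u_1-y,\alpha)=-1$. Both $y-w_3$ and $y^*$ have product $(y,u_2-y)=-1$ with $u_2-y$. Moreover $\ell$ is still onto on $s_y\sn\cC$. Indeed, the rounding provides $g\in\sn\cC\cap\ker\ell$ with $(y,g)=1$, and $s_y$ fixes $v-(v,y)g$ for all $v\in\sn\cC$. We now give the old names to the reflected objects.

By row operations on $Q_1,Q_2$, which only involve the middle segment, we arrange $(y^*,w_1)=0$. Then $w_1\perp\cJ^+$. Pairing with $w_1,w_2$ still maps $\sn\cK$ onto $\Z^2$.

Choose $k\in\sn\cK$ with $(k,w_1)=0$ and $(k,w_2)=1$. Move $P_4$ to a rounding of $p_4+k$, placing it just before $\cK$, and call its members $r,r'$. Next choose $k'\in\sn\cK$ with $(k',w_1)=1$. Move $P_5$ to a rounding of $p_5+k'$, placing it between $r'$ and $\cK$. Let the first member of this last pair travel to the place just after $\cJ^+$, and call the result $z$. It has passed only roots orthogonal to $w_1$, so $(z,w_1)=1$. The second member of the pair and $\cK$ form $\cK^+$.

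By \eqref{eq:twin}, these two twin moves fix $u_1,u_2,u_3,w_1,w_2$. Since $\ell$ vanishes on $w_1,w_2,u_4,u_5$, neither they nor the row operations change $\ell(\sn\cC)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}
Use the basis of Proposition \ref{prop:prep}. Write $\alpha=j+v$ with $j\in\sn{\cJ^+}$ and $v\in\sn{z,\cN,\cK^+}$. By (b) and \eqref{eq:twin}, the two coefficients of $P_1$ in $v$ add up to $1$. Let $N$ be the span of $\cN\setminus(P_1\cup Q_1)$. We look for a root
$$x\in v+z-q_1+N+\Z w_1.$$
By (c), we have $\chi(v,w_1)=\chi(\alpha,w_1)=0$ and $\chi(z,w_1)=1$. So every vector $x$ in this coset satisfies
$$\chi(x,w_1)=0,\qquad \chi(x,z)=\chi(v,z)+1.$$
In particular $\tilde z=z-\chi(x,z)u_1$ is independent of $x$. So is the root $z^*\in\tilde z+\sn{\cJ^+}$ that results when $\tilde z$ travels to the left through $\cJ^+$. Note that $(z^*,w_1)=1$. Put
$$\beta=\alpha-x,\qquad\gamma=\beta+z^*.$$
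We impose the following conditions on $x$, one after another.
\begin{enumerate}
\item $(\gamma,w_2)=1$, by adding a multiple of $r$.
\item $\chi(x,u_2)=\chi(x,u_3)=\chi(x,w_2)=0$, by adding multiples of $p_2,p_3,q_2$.
\item $\ell(x)=(1,0)$, by adding an element of $\sn\cC$.
\item $(\beta,z^*)=-1$, by adding a multiple of $w_1$.
\item $x$ is a root with $(x,\cC)=\Z$, by rounding in a plane of $\sn\cC$ on which $\ell$ and $(z^*,\cdot)$ vanish. This plane exists because $\sn\cC\supset U^4$.
\end{enumerate}
By \eqref{eq:twin}, (b) and (c), each step preserves the earlier conditions. By (3), we have $(\alpha,x)=1$. Hence $\beta=s_x\alpha$ and $\gamma=s_{z^*}\beta$ are roots.

The segment $(z,\cN,\cK^+)$ with $P_1$ removed is complete, by (a), (c), (d) and Lemma \ref{lem:complete}. Move $P_1$ to $x$ and place it at the right end. We get a distinguished basis
$$(\cJ^+,\,\tilde z,\,\widetilde\cN,\,\widetilde\cK^+,\,x-u_1,\,x),$$
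where $\widetilde\cN$ is the image of $\cN\setminus P_1$. The directions $u_2,u_3,w_1,w_2$ are unchanged. In this basis, the last coefficient of $\alpha$ is $\chi(x,\alpha)=1$, and the last two add up to $-\chi(u_1,\alpha)=1$. So $\beta$ involves neither of the last two members. We have $\beta\in j-z+q_1+N+\Z w_1$, and old and new members differ by multiples of $u_1$. It follows that $\beta\in j-\tilde z+\tilde q_1+\widetilde N+\Z w_1$. Therefore
$$\gamma\in\tilde q_1+\sn\cS+\Z w_1,\qquad\text{where }\ \cS=\cJ^+\cup(\widetilde\cN\setminus\widetilde Q_1).$$

Let $\tilde z$ travel through $\cJ^+$. The basis now begins with $(z^*,\cJ^+,\widetilde\cN)$. The set $\widetilde\cN\setminus\widetilde Q_1$ is complete, and its span $\widetilde N$ contains $u_2,u_3,w_2$. Thus $\cS$ is complete by (d) and Lemma \ref{lem:complete}. It is orthogonal to $w_1$, and $(\gamma,\cS)=\Z$ by (1). So we can move $\widetilde Q_1$ to $\gamma$, and obtain a distinguished basis $(z^*,\gamma,\dots,x)$. One more move gives $(\beta,z^*,\dots,x)$. Hence $\alpha=s_x\beta\in\Pem$. The opposite inclusion is Lemma \ref{lem:nec}.\qed

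\section{Configurations in Milnor lattices (proof of Theorem \ref{thm:main})}\label{sec:4}
\subsection{A twin pair for $x^3+y^6$}
Write $A_2=(a,b)$. In $A_5\otimes A_2$, put $a_i=e_i\otimes a$ and $a_{ij}=a_i+\dots+a_j$, and similarly for $b$.

\begin{lemma}\label{lem:local}
The system $(a_1,\dots,a_5,b_1,\dots,b_5)$ is equivalent to
$$(a_2,\ a_5,\ a_{13},\ a_{12}-b_{25},\ a_{12}-b_{34},\ b_{15},\ b_{24},\ b_3,\ p,\ p+u),$$
where $p=-a_{12}+b_{24}+b_3$ and $u=a_{12}-a_{45}-b_{25}-b_{34}$. The vector $u$ is orthogonal to all members. We have $(p,b_3)=(a_{13},b_{24})=1$, and consecutive terms of
\begin{equation}\label{eq:path}
b_3,\quad a_2,\quad a_{12}-b_{25},\quad b_{15},\quad a_5
\end{equation}
have product $\pm1$.
\end{lemma}
\begin{proof}
The nonzero products of distinct original members are
$$(a_i,a_{i+1})=(b_i,b_{i+1})=(a_i,b_i)=-1,\qquad(a_i,b_{i+1})=1.$$
This gives the assertions about products. The two rows have bases
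$$(a_2,a_5,a_{13},a_{12},-a_{45}),\qquad(-b_{25},-b_{34},b_{15},b_{24},b_3)$$
in which $\chi$ is upper unitriangular. For a simple singularity every such basis is distinguished \cite[Theorem 1]{GZ80}, so we may replace the rows by these bases. Let $-a_{45}$ travel through $-b_{25},-b_{34}$. It becomes $u-a_{12}$. Then let $-b_{25},-b_{34}$ travel to the left through $a_{12}$. Finally, change the sign of $a_{12}$ and let the pair $(-a_{12},u-a_{12})$ travel through the last three members.
\end{proof}

\subsection{Tensor products}
We call the segments $e_s\otimes\cD$ the \emph{levels} of $A_k\otimes\cD$.

\begin{prop}\label{prop:slab}
Let $(r,h)=(2,13)$ or $(20,2)$. Suppose that $f$ has a distinguished basis $(\cL,A_{13h}\otimes\cD,\cR)$ with the following properties.
\begin{enumerate}
\item $\cD$ is connected and equivalent to a system containing $A_r$.
\item $\cL$ is orthogonal to $\cR$ and to all levels but the first, and $\cR$ is orthogonal to all levels but the last.
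\item The union of $\cL$ with the first level is connected, and so is the union of $\cR$ with the last level.
\end{enumerate}
Then $f$ has a configuration of type $(13,13)$.
\end{prop}
\begin{proof}
Let $\cC$ consist of the middle $h$ levels. It is connected, and $\Delta(\cC)$ contains $A_h\otimes A_r$. Since $A_{13}$ contains two orthogonal copies of $A_6$, the set $\cC$ is complete and $\sn\cC\supset U^4$. We construct $\cJ$ and the left pairs from $\cL$ and the first $6h$ levels.

In these levels, replace $\cD$ by an equivalent system which ends with $(r+1)/3$ mutually orthogonal copies $(a,b)$ of $A_2$. For $1\le i\le h$, put
$$\cE_i=(e_{6i-5},\dots,e_{6i-1}),\qquad m_i=e_{6i-5}+\dots+e_{6i}.$$
Let level $6i$ travel through the five preceding levels. As $\chi(\cE_i,m_i)=0$, the uniqueness in (M1) shows that we get
$$(m_1,\cE_1,m_2,\cE_2,\dots,m_h,\cE_h)\otimes\cD.$$
Here $m_1,\dots,m_h,e_{6h+1}$ is a chain, and $\cE_i\otimes\cD$ is orthogonal to all later members. By exchanging orthogonal neighbors, we order $\cE_i\otimes\cD$ by its second factor first. It then ends with $(r+1)/3$ mutually orthogonal copies of the system in Lemma \ref{lem:local}. Apply the lemma to each copy. This gives $h(r+1)/3\ge13$ twin pairs, each orthogonal to all later members. Slide them to the place just before $\cC$, and let $\cJ$ consist of everything before them.

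For a vector $v=\sum\xi_sa_s+\eta_sb_s$ in one of the copies inside $\cE_i\otimes\cD$, we have
\begin{equation}\label{eq:m}
(m_i\otimes a,v)=\xi_1-\eta_1,\qquad(m_i\otimes b,v)=\eta_1.
\end{equation}
Replacing $m_i$ by $m_{i-1}$ reverses the signs. Other indices, and other copies of $A_2$, give zero. So the products of the roots $m_i\otimes a$ with the directions form a unitriangular matrix, which proves the left half of (C3).

The union of $\cL$ and $m_1\otimes\cD$ is connected by (2) and (3). The roots $m_i\otimes d$, and the members of $\cE_i\otimes\cD$ outside the copies, are joined to it along their rows by products $\pm1$. By \eqref{eq:m}, $m_i\otimes b$ has product $1$ with $b_{15}$, and $m_i\otimes a$ has product $1$ with $a_{13}$ and $a_{12}-b_{34}$. Together with Lemma \ref{lem:local}, this shows that $\cJ$ is connected. It contains $(m_1,\dots,m_h)\otimes\cD$, so it is complete.

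It remains to arrange $(p,\cC)=\Z$ for each pair. Let $\cT\subset\cJ$ consist of all the paths \eqref{eq:path} and all the roots $m_i\otimes b$. By \eqref{eq:m}, it is orthogonal to every direction. Replace $\cJ$ by an equivalent system ending in $\cT$. The set $\cT\cup\cC$ is complete, since $m_h\otimes b$ has product $-1$ with $e_{6h+1}\otimes b\in\Delta(\cC)$. Each pair satisfies $(p,\cT)=\Z$. We can therefore move the pairs in turn, within the segment formed by $\cT$, the pairs and $\cC$. Move each pair to a rounding $x$ of $p$ in a plane of $\sn\cC$, keeping its place. Since $\chi(x,\cT)=0$, the set $\cT$ is unchanged. So are the directions and the Gram matrix of $\cC$.

The mirror construction on the last $6h$ levels and $\cR$ gives $\cK$ and the right pairs. The two constructions do not interfere, since each changes $\cC$ only by directions that are orthogonal to $\cC$ and to the opposite side. Finally, retire any surplus pairs.
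\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Theorem \ref{thm:crit}, it suffices to verify the hypotheses of Proposition \ref{prop:slab}. We use the following theorem of Gabrielov.

\begin{thm}[{\cite[Theorem 1]{Ga79}}]\label{thm:Ga}
Let $f$ have multiplicity $m$, and let $f'$ be its restriction to a generic hyperplane, with normalized Seifert form $\chi'$. There are a distinguished basis $(d_j)$ of $f'$, integers $M_j\ge m-1$, and a distinguished basis $\{d_j^s\mid1\le s\le M_j\}$ of $f$, ordered lexicographically by $(s,j)$, such that
$$(d_j^s,d_k^s)=(d_j,d_k),\qquad(d_j^s,d_k^{s+1})=-\chi'(d_k,d_j),\qquad(d_j^s,d_k^t)=0\ \text{ for }|s-t|>1.$$
\end{thm}

In \cite{Ga79}, $M_j+1$ is obtained by rounding up or down the order of $f$ along a branch of the polar curve, measured in the linear function defining the hyperplane. A generic hyperplane is transverse to its polar curve, so this order is at least $m$. This gives the stated bound on $M_j$.

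Let $\cD$ be a subsequence of $(d_j)$. Suppose that the $d_j^s$ with $d_j\in\cD$ and $s$ in an interval of length $k$ all exist and form a segment. Then this segment is equivalent to $A_k\otimes\cD$. To see this, define the isometry $T$ of $(\sn\cD,\chi')$ by $\chi'(v,Tw)=\chi'(w,v)$. Letting the last member travel to the front $|\cD|$ times shows that $T\cD\sim\cD$. The assignment $d_j^s\mapsto e_s\otimes T^sd_j$ preserves $\chi$, and we can replace $T^s\cD$ by $\cD$ in each level.

\subsubsection*{The case (a)}
Here $n\ge2$ may be arbitrary. Take $(r,h)=(20,2)$, let $\cD$ be the whole basis $(d_j)$, and use the first $26$ levels. Then $\cL$ is empty, and $\cR$ is joined to the last level by the products $(d_j^s,d_j^{s+1})=-1$. The function $f'$ has a distinguished basis containing $A_{m-1}$. This is clear if $n=2$, and otherwise follows from Theorem \ref{thm:Ga} applied to $f'$. This proves (a), and also the first assertion of Theorem \ref{thm:n}.

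\subsubsection*{The case (b)}
Take $(r,h)=(2,13)$ and use the first $169$ levels of $A_{q-1}\otimes A_{p-1}$.

\subsubsection*{The case (c)}
By (a), we may assume $m\le26$. Then the $d_j$ are at most $25$ roots in a lattice of type $A$, and their mutual products are $0$ or $\pm1$. The sets $I_s=\{j\mid M_j\ge s\}$ decrease with $s$. Call level $s$ \emph{mixed} if it contains two non-orthogonal members. The members of the other levels form mutually orthogonal chains, so they span a positive definite sublattice. Hence the mixed levels have at least $\nu(f)$ members in total. Since
$$\nu(f)>54432=168\,(2+3+\dots+25),$$
there are $169$ consecutive mixed levels $s_0,\dots,s_0+168$ with the same index set $I$.

Let $\cD$ be a component of the Dynkin diagram of $(d_j)_{j\in I}$ with at least two vertices. Among the $d_j^s$ with $s\ge s_0$, those with $d_j\notin\cD$ are orthogonal to those with $d_j\in\cD$, and we slide the former to the left. Together with the levels below $s_0$, they form $\cL$. Let $\cR$ consist of the $d_j^s$ with $d_j\in\cD$ and $s>s_0+168$. Every member of $\cL$ and of level $s_0$ is joined along its row to level $1$, which is connected. Likewise $\cR$ is joined to the last copy of $\cD$. So Proposition \ref{prop:slab} applies with $(r,h)=(2,13)$.\qed

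\section{Roots outside all distinguished bases}\label{sec:5}
\subsection{The case of unimodal singularities}
The following proposition gives Theorem \ref{thm:rigid}(3) and completes the proof of Theorem \ref{thm:n}. For simple elliptic and hyperbolic singularities, it is the lattice form of the familiar fact that long torsion sheaves on a weighted projective line are not exceptional. The fourteen exceptional singularities require a further argument.

\begin{prop}
If $f$ is unimodal, then $\Pem\ne\Phi^\circ$.
\end{prop}
\begin{proof}
The diagrams of Gabrielov and Ebeling, displayed in \cite[Section 2]{Eb16}, give after (M1) a distinguished basis
$$(\cC,p,p+u)\qquad\text{or}\qquad(\cC,p,p+u,z).$$
The second form occurs for the exceptional singularities. Here $(p,p+u)$ is a twin pair, $(z,u)=\pm1$, and $\cC$ is a union of three mutually orthogonal chains, orthogonal to $u$. Choose $e,e'\in\cC$ with $(e,e')=-1$ and put $\alpha=e+ku$. Since $\{\alpha,e'\}=\pm1$, we have $\alpha\in\Phi^\circ$. We show that $\alpha\notin\Pem$ for large $k$.

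Put $d=\chi(\cdot,u)$, $K=\ker\chi(\cdot,\alpha)$ and $K_0=K\cap\sn{\cC,p,u}$. A vector $v=c+tp+t'u$ with $c\in\sn\cC$ has $d(v)=t$, and lies in $K_0$ exactly when $\chi(c,e)=-kt$. As $\sn\cC$ is positive definite, this forces $(c,c)\ge\kappa k^2t^2$ for a constant $\kappa>0$. So for large $k$ and $t\neq0$,
$$(v,v)=(c,c)+2t(c,p)+2t^2>2.$$
Thus $K_0$ is positive semidefinite with radical $\Z u$, and $d$ vanishes on its roots.

Suppose that $(\alpha,\beta_2,\dots,\beta_\mu)$ is a distinguished basis. Then all $\beta_i$ lie in $K$. If there is no $z$, then $K=K_0$ and $d$ vanishes on this basis, which is absurd.

Otherwise $K=K_0\oplus\Z z$ is Lorentzian, and $K\cap u^\perp=K_0$. Let $c_0$ be the ordered product of the reflections in $(\cC,p,p+u)$. The ordered product over a whole basis is invariant under moves, so
$$\sigma:=s_\alpha c_0=s_{\beta_2}\cdots s_{\beta_\mu}s_z.$$
Hence $\sigma$ fixes $u$, and lies in the group generated by the reflections in roots of $K$. Up to sign, an isotropic vector of a Lorentzian lattice lies in the closure of a chamber of this group. Its stabilizer is therefore generated by the reflections that fix it \cite{Vi}. So $\sigma|_K$ is a product of reflections in roots of $K_0$, and preserves $d$. But $s_ps_{p+u}z\equiv z+(z,u)p$ modulo $\Z u$, which gives $d(\sigma z)=\pm1$, whereas $d(z)=0$.
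\end{proof}

\subsection{The case of reducible curves}
We prove Theorem \ref{thm:rigid}(4). We may assume that $f$ is not unimodal. Then it deforms to an exceptional unimodal singularity (see \cite[Section 2]{Eb16}), and so $H\supset U^2$. Let $b\in H$ be the class of a boundary component of $M$. It satisfies $\{b,H\}=0$, and $\chi(b,b)>0$ is the intersection multiplicity of the corresponding branch with the other branches.

Let $t$ be a prime divisor of $4\chi(b,b)-1$. By Hensel's lemma, there are integers $k,k'$ with $k^2\chi(b,b)+t^2k'=1$. Choose a hyperbolic plane orthogonal to $b$, with basis $g,g'$. Then $\alpha=kb+t(g+k'g')$ is a root with $\{\alpha,H\}\subset t\Z$. By Lemma \ref{lem:nec}, it is not in $\Pem$.\qed

\section{Arcs disjoint from their monodromy image}\label{sec:6}
\subsection{Proof of Theorem \ref{thm:rigid}(1)}
For $0\ne v\in H$, the intersection number $[L]\bullet v$ is a nonzero linear function of $\var[L]$. If $f$ is reducible and $v$ is the class of a boundary component, this number is $0$ or $\pm1$ for every arc $L$, and we are done. The same bound is used in \cite[Section 2]{BCCJP}. The irreducible case follows from the next proposition.

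\begin{prop}
Let $f$ be irreducible. There are finitely many nonzero classes $v_i\in H$ such that every embedded arc $L$ which can be isotoped off $\rho(L)$ satisfies $[L]\bullet v_i=0$ for some $i$.
\end{prop}
\begin{proof}
Regard $M$ as a hyperbolic surface with one cusp. We use standard facts on geodesic laminations from \cite{CEG}. The link of $f$ is an iterated torus knot, and its monodromy has the following form \cite[Section 13]{EN}. There is a $\rho$-invariant union $\Gamma$ of disjoint separating curves, possibly empty. Some power of $\rho$ is a product of nonzero powers of the Dehn twists along all curves of $\Gamma$. On each piece of $M\setminus\Gamma$, the first return map is periodic, and its quotient is a sphere with three punctures and cone points in total.

Suppose that the proposition is false. Enumerating $H\setminus\{0\}$, we find arcs $L_k$, each of which can be isotoped off its image, such that for every $v\ne0$ we have $[L_k]\bullet v\neq0$ for large $k$. It follows that
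\begin{itemize}
\item[$(*)$] each essential non-peripheral simple closed curve meets $L_k$ for all large $k$.
\end{itemize}
For a separating curve, this is because the side away from the cusp has positive genus.

We first remove the twisting of $L_k$ about $\Gamma$. For each $\rho$-orbit $O$ in $\Gamma$, let $\tau_O$ be the product of the Dehn twists along its curves. It commutes with $\rho$ and acts trivially on homology, so we may replace $L_k$ by its image under any $\prod\tau_O^{n_O}$. Fix $\gamma_O\in O$ and a lift $\tilde\gamma_O$ to the hyperbolic plane. On each side of $\tilde\gamma_O$, divide the circle at infinity into fundamental intervals for the stabilizer of $\tilde\gamma_O$, with endpoints in the limit set of the adjacent piece. A suitable lift of $\prod\tau_O^{n_O}$ preserves each interval on one side and shifts those on the other side by $n_O$ steps. So for large $k$ we can arrange, for all $O$ at once, that a lift of $L_k$ has its endpoints in two fixed intervals on opposite sides of $\tilde\gamma_O$.

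Make the $L_k$ geodesic, and pass to a subsequence converging on compact sets to a geodesic lamination $\Lambda$. It has a leaf crossing each $\gamma_O$. No leaf of $\Lambda$ crosses a leaf of $\rho(\Lambda)$. Let $\Lambda_0$ be the union of the finitely many compact minimal sublaminations of $\Lambda$.

The set $\Lambda_0$ is not empty. Otherwise $\Lambda$ has a leaf with both ends in the cusp. A simple geodesic that enters the cusp deeply enough never returns, so $L_k$ equals this leaf for large $k$. This is impossible, since $\mu\ge2$ and a fixed arc has zero intersection number with some nonzero class.

Next, $\rho(\Lambda_0)=\Lambda_0$. Indeed, let $\lambda$ be a minimal component of $\Lambda_0$. Since $\rho(\lambda)$ is minimal and is not crossed by $\Lambda$, it is contained in $\Lambda$ or disjoint from it. In the second case, some neighborhood of $\rho(\lambda)$ misses $L_k$ for all large $k$. Every neighborhood of a compact geodesic lamination contains an essential non-peripheral simple closed curve, so this contradicts $(*)$.

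If a leaf of $\Lambda_0$ crossed a curve of $\Gamma$, its images under the powers of $\rho$ would accumulate on that curve. The curve would then be a leaf of $\Lambda_0$ as well, which is absurd. Nor can a component of $\Lambda_0$ lie in the interior of a piece. Its orbit would carry an invariant transverse measure, and would descend to a measured lamination on a sphere with three marked points, where there is none. Hence $\Lambda_0$ is a nonempty union of orbits in $\Gamma$, and contains some $\gamma_O$. But a leaf of $\Lambda$ crosses $\gamma_O$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}(2)}
By (1), it is enough to prove the following lemma.

\begin{lemma}
If $f$ is neither simple nor simple elliptic, then $\Pem$ is not contained in finitely many affine hyperplanes.
\end{lemma}
\begin{proof}
Call a system $\cT$ \emph{large} if, for any finitely many nonzero linear forms $\phi_i$ on $\sn\cT\otimes\R$ and any $B$, some member $\delta$ of a system equivalent to $\cT$ has $|\phi_i(\delta)|>B$ for all $i$. A system of two roots whose product has absolute value at least $3$ is large. Indeed, moves produce infinitely many points of a hyperbola, and a line contains at most two of them. By \cite[Theorem 1]{Eb16}, some distinguished basis contains two such roots.

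Since the Dynkin diagram is connected, it suffices to show that a large system $\cT$ stays large when we add a member $e$ that is not orthogonal to it. By (M1), we may assume that $e$ comes last. Given nonzero forms $\phi_i$ on the larger span, choose $\delta$ as above so that $|(\delta,e)|\ge3$, and so that $\phi_i(\delta)\ne0$ whenever $\phi_i$ is nonzero on $\sn\cT$. Then all $\phi_i$ are nonzero on the span of the large system $(\delta,e)$, and the claim follows.
\end{proof}

Simple elliptic singularities are unimodal. So the last assertion of Theorem \ref{thm:rigid} follows from (2), (3) and Theorem \ref{thm:CJK}.

\end{document}
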